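# Exactly stable states in spin glasses and random graphs: an unconditional, universal threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a symmetric $n\times n$ matrix with zero diagonal. Its entries above the diagonal are i.i.d. with mean $0$ and variance $1/n$, and their law may depend on $n$. The *stability* of a vertex $i$ in a configuration $\sigma\in\{\pm1\}^n$ is
$$s_i(\sigma)=\sigma_i\sum_jX_{ij}\sigma_j .$$
The vertex is *$h$-stable* if $s_i(\sigma)\ge h$, and *$h$-unstable* otherwise. A configuration is *$h$-stable* if all $n$ vertices are. It is a *bisection* if $|\sum_i\sigma_i|\le1$.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put
$$w(h)=\max_{y\in\mathbb R}\Big\{\log(2\Phi(y))-\tfrac12(y+h)^2\Big\}.$$
This function is continuous and strictly decreasing. It has $w(0)\approx0.1992$ and a unique root $h^\star\approx0.3513$. "Whp" means with probability tending to one.

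### Previous results

- Dandi, Gamarnik and Zdeborová [DGZ] showed that $h^\star$ is the threshold for bisections in which *almost all* vertices are $h$-stable, as predicted in [BAKZ]. They allow $o(n)$ exceptions in dense models and $o_d(1)n$ exceptions at average degree $d$. They assume a third moment bound. Their existence theorem is conditional on a numerically checked assumption.
- Minzer, Sah and Sawhney [MSS] obtained the threshold with no exceptional vertices for the single model $G(n,1/2)$, strengthening [FKNSS]. Their theorem is also stated under a numerical assumption, checked partly by interval arithmetic and partly in floating point.
- In the Gaussian Sherrington–Kirkpatrick (SK) model, the *expected* number of $h$-stable configurations is $e^{nw(h)+o(n)}$. See [ADLO] for $h=0$ and [MW] for general $h\geq0$. The value $w(0)$ goes back to [BM, TE].

The paper [DGZ] asks whether exactly $h$-stable configurations exist in the SK model, and whether their threshold is universal. It also conjectures that their typical number has the same exponent as their expected number.

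### New results

All our results are unconditional.

**Theorem 1.** Suppose that the variables $nX_{12}^2$, $n\ge2$, are uniformly integrable. This holds if $X_{12}=\xi/\sqrt n$ for any fixed $\xi$ with mean zero and variance one.

For every $h\in[0,h^\star)$, whp the number of $h$-stable configurations and the number of $h$-stable bisections are both $e^{nw(h)+o(n)}$. Moreover,
$$\max_\sigma\min_i s_i(\sigma)\to h^\star\quad\text{in probability},$$
whether the maximum is over all configurations or over bisections.

This answers both questions of [DGZ] under finite variance alone. It also proves their counting conjecture for $h\ge0$ when the energy is unrestricted. In particular, the SK model typically has $e^{(0.1992\ldots+o(1))n}$ local optima.

**Theorem 2.** For $h\in[0,h^\star)$ and $\varepsilon>0$ there are $c,\lambda_0>0$ with the following property. If $|X_{12}|\le\lambda=\lambda_n\le\lambda_0$, then whp at least $e^{n(w(h)-\varepsilon)}$ bisections have at most $ne^{-c/\lambda^2}$ $h$-unstable vertices.

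**Corollary 3.** For $h\in[0,h^\star)$ there are $c,C>0$ such that the following holds whenever $d=np(1-p)\ge C$. Whp $G(n,p)$ has a bisection in which all but at most $ne^{-cd}$ vertices have at least $h\sqrt d$ more neighbours on their own side than on the other side. If $d\ge C\log n$, there are no exceptional vertices. The same holds with "own" and "other" exchanged.

For $h>0$ both bounds are optimal up to the constants. Indeed, when $np\le(1-\varepsilon)\log n$ there are whp $(1+o(1))ne^{-d}$ isolated vertices. The case $h=0$ proves the conjecture of [ACKK] on internal and external bisections for all $p$ with $np(1-p)\ge C\log n$.

We do not determine the best constant $C$, and we do not treat random regular graphs.

### Method

Section 2 proves by hand the two-replica inequality for which [DGZ, MSS] rely on numerics. Section 3 deduces that there are exponentially many approximate solutions. As in [DGZ], this uses the second moment, concentration and Lindeberg's method.

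Sections 4–8 turn approximate solutions into exact ones. We set aside a small reservoir of vertices and add them back in pairs. Their spins are chosen by online vector balancing, so as to repair the unstable vertices without damaging the others. Each added vertex is itself made stable by passing to a subfamily of the solutions.

The subfamily step is related to the add-one-constraint estimates for the perceptron [T, NS]. The balancing step uses a barrier potential, as in [BS], and rounds of shrinking length, as in [KR]. See also [AT] for online balancing of sparse random vectors.

## 2. The two-replica inequality

Let $m=\phi/\Phi$ and $a=2/\pi$. The function $m$ is positive, decreasing and convex [S], with $m(0)=\sqrt a$ and $m'(0)=-a$. Hence, for $y\ge0$,
$$-a\le m'(y)\le 0,\qquad \sqrt a\,y-y^2/\pi\le\log(2\Phi(y))\le\sqrt a\,y. \tag{1}$$

Fix $h\in[0,h^\star]$. Write $w=w(h)\ge0$ and $f(y)=\log(2\Phi(y))-\frac12(y+h)^2$. The maximizer $x$ of $f$ satisfies $m(x)=x+h$, so $w=\log(2\Phi(x))-m(x)^2/2$. We claim that
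$$\tfrac14<x\le m(x)<0.65,\qquad \sqrt a\,x\le w+\tfrac14. \tag{2}$$

We use two tabulated values, $m(0.25)=0.645\ldots$ and $m(0.65)=0.435\ldots$. If $x\le1/4$, then $w\le\sqrt a/4-0.64^2/2<0$, a contradiction. Together with $h\ge0$, this gives the first part of (2). Next, by (1),
$$\sqrt a\,x-w\le x^2/\pi+m(x)^2/2 .$$
The right side is convex in $x$ and is below $0.24$ at both $x=0.25$ and $x=0.65$. This proves (2).

For $0<b<1$ and independent standard normals $Z_1,Z_2$, define
$$P_b(t)=\mathbb P\big(\sqrt b\,Z_1+t\ge\sqrt{1-b}\,|Z_2|\big),$$
$$T(b,t)=b\log P_b(t)-\tfrac12(t+h)^2+\tfrac12\Big(\frac{bP_b'(t)}{P_b(t)}-t-h\Big)^2 .$$
By Prékopa's theorem $\log P_b$ is concave, a fact also used in [GL, MSS]. Let $\zeta\sim N(0,1/n)$. Bounding $\log P_b$ by its tangent at $t$ gives
$$\mathbb E\,P_b(\zeta-h)^{bn}\le e^{nT(b,t)}\qquad\text{for every }t. \tag{3}$$
Let $\mathcal H$ denote binary entropy, with natural logarithms.

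**Lemma 4.** Let $\beta\in[\frac12,1)$, $\bar\beta=1-\beta$ and $u=\sqrt{\bar\beta/\beta}$. Then
$$\log2+\mathcal H(\beta)+T(\beta,x)+T(\bar\beta,ux)\le2w. \tag{4}$$

*Proof.* Put $y=ux$ and write $u=\tan\gamma$ with $0<\gamma\le\pi/4$. Then $\bar\beta=\sin^2\gamma$.

**Step 1: two wedges.** The numbers $P_\beta(x)$ and $P_{\bar\beta}(y)$ are the Gaussian measures of two wedges with the same axis and the same apex $(-x/\cos\gamma,0)$. Their half-angles are $\pi/2-\gamma$ and $\gamma$.

The upper half of the first wedge and the lower half of the second form a quadrant. This quadrant contains the origin, at distances $x$ and $y$ from its sides. Therefore, for some $\rho\in(0,1)$,
$$P_\beta(x)=2\Phi(x)\Phi(y)(1-\rho),\qquad P_{\bar\beta}(y)=2\Phi(x)\Phi(y)\rho .$$
In polar coordinates about the apex, the Gaussian density decreases with the angle from the axis. Hence
$$u/2\le2\gamma/\pi\le\rho\le1/2. \tag{5}$$

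Put $q=1-\bar\beta/\rho$ and $\omega=\rho/(1-\rho)\le1$. We claim that
$$(1-a)(1-u)\le q\le1. \tag{6}$$
The logarithmic derivative of $\sin^2\gamma/(\gamma\tan^{1-a}\gamma)$, multiplied by $\sin\gamma\cos\gamma$, equals
$$a-\frac1{2\gamma}\int_0^{2\gamma}r\sin r\,dr .$$
The average in this expression increases to $a$ as $\gamma\uparrow\pi/4$, so the derivative is nonnegative. Comparing with $\gamma=\pi/4$ and using (5), we get
$$1-q\le\frac{\pi\sin^2\gamma}{2\gamma}\le u^{1-a}\le1-(1-a)(1-u).$$
This proves (6).

**Step 2: reduction.** Differentiation gives $P_b'(t)=2\phi(t)\Phi\big(t\sqrt{(1-b)/b}\big)$. Thus
$$\frac{\beta P_\beta'(x)}{P_\beta(x)}=m(x)(1+\omega q),\qquad \frac{\bar\beta P_{\bar\beta}'(y)}{P_{\bar\beta}(y)}=m(y)(1-q).$$
So the left side of (4) equals
$$w+f(y)-K+\tfrac12m(x)^2\omega^2q^2+\tfrac12\big(f'(y)-m(y)q\big)^2,$$
where
$$K=\bar\beta\log\frac{\bar\beta}\rho+\beta\log\frac\beta{1-\rho}=\int_{\bar\beta}^\rho\frac{t-\bar\beta}{t(1-t)}\,dt\ge\frac{(\rho-\bar\beta)^2}{2\rho(1-\rho)}=\tfrac12\omega q^2 .$$
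Since $m(x)^2\le1/2$, we have $\omega-m(x)^2\omega^2\ge\omega/(1+\omega)=\rho\ge u/2$. It therefore suffices to prove
$$\big(f'(y)-m(y)q\big)^2\le2(w-f(y))+\tfrac u2q^2. \tag{7}$$
Note that $f'(y)\ge0$, because $y\le x$.

**Step 3: the case $f'(y)\le m(y)q$.** Here
$$0\le m(y)q-f'(y)\le q\big(m(y)-f'(y)\big)=q(y+h).$$
By (1) and (2), $\log(2\Phi(y))\le\sqrt a\,ux\le w+u/4$. Equivalently, $(y+h)^2\le2(w-f(y))+u/2$. Multiplying by $q^2\le1$ gives (7).

**Step 4: the case $f'(y)>m(y)q$.** On $[y,x]$ we have $0\le -f''\le1+a$, and $f'(x)=0$. Hence
$$f'(y)\le(1+a)(x-y),\qquad f'(y)^2=\int_y^x2f'\,(-f'')\le2(1+a)(w-f(y)).$$
By (6) and $m(y)\ge x$,
$$m(y)q\ge(1-a)(x-y)\ge\frac{1-a}{1+a}f'(y).$$
The left side of (7) is thus at most $\frac{4a^2}{1+a}\cdot2(w-f(y))$. Finally, $4a^2<1+a$ because $\pi^2+2\pi>16$. ∎

## 3. Approximate solutions

Put $\Lambda_n=n\,\mathbb E\min(|X_{12}|^3,X_{12}^2)$.

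**Proposition 5.** The following statements hold whenever $\limsup\Lambda_n$ is small enough in terms of their parameters.

(a) Let $h\in[0,h^\star)$ and $\varepsilon,\delta>0$. Whp at least $e^{n(w(h)-\varepsilon)}$ bisections have at most $\delta n$ $h$-unstable vertices.

(b) Let $h\ge0$ and $\varepsilon>0$. There is $\delta>0$ such that whp at most $e^{n(w(h)+\varepsilon)}$ configurations have at most $\delta n$ $h$-unstable vertices.

After centering and scaling, the models of [DGZ] have $\Lambda_n=O(d^{-1/2})$ or $O(n^{-1/2})$. So this proposition already removes the numerical assumption from their threshold theorem.

*Proof.* **Gaussian moments.** Let $G$ be symmetric with independent centered Gaussian entries, of variance $1/n$ off the diagonal and $2/n$ on it. For fixed $\sigma$, its stabilities are jointly distributed as $Z_i+\zeta$, where the $Z_i$ are independent standard normals, independent of $\zeta$.

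Let $N_h$ count the $h$-stable bisections for $G$, where $h\in[0,h^\star)$. Then
$$\mathbb EN_h\ge\frac{2^n}{n+1}\,\mathbb P(\zeta\ge x+h)\,\Phi(x)^n=e^{nw(h)-O(\log n)} .$$

Consider two configurations $\sigma'\ne\pm\sigma$. Replacing $\sigma'$ by $-\sigma'$ if necessary, assume that they agree on a set $A$ of size $\beta n\ge n/2$. Write
$$s_i(\sigma)=U_i+W_i,\qquad s_i(\sigma')=U_i-W_i,$$
where $U_i$ is the contribution of the part of $\{A,A^c\}$ containing $i$. Both configurations are $h$-stable exactly when $|W_i|\le U_i-h$ for all $i$.

The vectors $U_A$, $U_{A^c}$ and $W$ are independent. The first two are distributed as $(\sqrt\beta Z_i+\zeta)_i$ and $(\sqrt{\bar\beta}Z_i+\zeta)_i$.

Drop one index of $A$ and normalize the other $W_i$ to have variance one. Their covariance matrix has two eigenvalues $1\pm\sqrt{1-1/|A|}$, and all other eigenvalues equal $1$. The smallest is at least $1/(2n)$. By Anderson's inequality, lowering the largest eigenvalue to $1$ can only increase the probability of a symmetric box. The resulting density is at most $\sqrt{2n}$ times the standard Gaussian density. So the probability that both configurations are $h$-stable is at most
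$$\sqrt{2n}\;\mathbb EP_\beta(\zeta-h)^{\beta n-1}\;\mathbb EP_{\bar\beta}(\zeta-h)^{\bar\beta n}\le C\sqrt n\,e^{nT(\beta,x)+nT(\bar\beta,ux)} .$$
Here we used (3), Jensen's inequality, and $T(\beta,x)\ge\log\frac14-\frac12m(x)^2>-2$.

For each $\beta$ there are at most $2e^{n(\log2+\mathcal H(\beta))}$ pairs. Lemma 4 gives $\mathbb EN_h^2\le2\mathbb EN_h+Cn^{3/2}e^{2nw(h)}$. By the Paley–Zygmund inequality,
$$\mathbb P\big(\log N_h\ge nw(h)-O(\log n)\big)\ge n^{-O(1)}. \tag{8}$$

**Transfer.** Let $\psi:\mathbb R\to[0,L]$ be smooth, with compactly supported derivative. Put
$$F(X)=\log\sum_\sigma\exp\Big(-\sum_i\psi(s_i(\sigma))\Big),$$
summing over bisections for (a) and over all configurations for (b).

Each matrix entry affects at most two stabilities, with coefficients $\pm1$. So the first three derivatives of $F$ in any entry are bounded by a constant $C_\psi$. Delete the diagonal of $G$, replace the other entries one at a time, and use Taylor's theorem. This gives the first bound below, and the Efron–Stein inequality gives the second:
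$$|\mathbb EF(X)-\mathbb EF(G)|\le C_\psi'(n\Lambda_n+\sqrt n),\qquad \operatorname{Var}F(X)\le C'_\psi n. \tag{9}$$
Also $F(G)$ is an $O(\sqrt n)$-Lipschitz function of standard normals. Its deviations of order $n$ therefore have exponentially small probability.

(a) Assume $\varepsilon<w(h)$, and choose $h'\in(h,h^\star)$ with $w(h')>w(h)-\varepsilon/2$. Take $\psi=L=1/\delta$ on $(-\infty,h]$ and $\psi=0$ on $[h',\infty)$.

Since $F(G)\ge\log N_{h'}$, (8) and concentration give $\mathbb EF(G)\ge nw(h')-o(n)$. By (9), whp $F(X)\ge n(w(h)-3\varepsilon/4)$. The bisections with more than $\delta n$ $h$-unstable vertices contribute at most $2^ne^{-n}$ to $e^{F(X)}$ in total. Every other bisection contributes at most $1$. This proves (a).

(b) Choose $h'<h$ with $w(h')<w(h)+\varepsilon/4$. Take $\psi=L$ on $(-\infty,h']$ and $\psi=0$ on $[h,\infty)$. Then
$$\mathbb Ee^{F(G)}\le2^n\,\mathbb E\big(\Phi(\zeta-h')+e^{-L}\big)^n .$$
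The event $\zeta<-M$ contributes at most $4^ne^{-M^2n/2}\le e^{nw(h')}$, for a large constant $M$. On its complement, $e^{-L}\le\frac\varepsilon4\Phi(\zeta-h')$ for large $L$. Bounding $\log\Phi$ by its tangent at the maximizer in the definition of $w(h')$ gives $2^n\mathbb E\Phi(\zeta-h')^n\le e^{nw(h')}$.

Thus $\mathbb EF(G)\le n(w(h)+\varepsilon/2)+1$, and by (9), whp $F(X)\le n(w(h)+3\varepsilon/4)$. Each configuration counted in (b) contributes at least $e^{-L\delta n}$ to $e^{F(X)}$. Take $\delta=\varepsilon/(4L)$. ∎

## 4. Many solutions with the same defects

Write $X[V]$ for the principal submatrix on $V$, and $s_i^V$ for stabilities computed in it.

**Lemma 6.** For $h\in[0,h^\star)$ and $\varepsilon>0$ there is $\eta_0>0$ such that, for every $\delta>0$, the following holds for all small enough constants $\lambda_0>0$. Assume:

1. $n\,\mathbb E[X_{12}^2;|X_{12}|>\lambda_0]\to0$.
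2. The set $V\subset[n]$ has $|V|\ge(1-\eta_0)n$. It is either deterministic or a function of indicators $I_{ij}=\mathbf 1\{|X_{ij}|>\lambda_{ij}\}$, where the $\lambda_{ij}$ are deterministic and $\sum_{i<j}\mathbb E|X_{ij}|I_{ij}=o(n)$.

Then whp there are a set $B\subset V$ with $|B|\le\delta n$ and a family $S$ of at least $e^{n(w(h)-\varepsilon)}$ bisections of $V$, all agreeing on $B$, such that every $\sigma\in S$ satisfies
$$s_i^V(\sigma)\ge h\quad(i\in V\setminus B),\qquad s_i^V(\sigma)\ge-32\quad(i\in B).$$

*Proof.* Choose $h<h_1<h_2<h^\star$ with $w(h_2)>w(h)-\varepsilon/4$. Choose $\eta_0\le\min(\varepsilon/4,1/10)$ with $h_2\sqrt{1-\eta_0}>h_1$. We may assume that $\delta$ is small. Let $\nu>0$ be much smaller still.

**Approximate solutions on $V$.** Write $X_{ij}=(1-I_{ij})X^0_{ij}+I_{ij}X_{ij}^1$, where $I,X^0,X^1$ are independent and $X^0,X^1$ have the two conditional laws. Replacing $I$ by an independent copy gives a copy $X'$ of $X$ that is independent of $V$. It satisfies
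$$\sum_{i<j}\mathbb E|X_{ij}-X_{ij}'|\le4\sum_{i<j}\mathbb E|X_{ij}|I_{ij}=o(n).$$
If $V$ is deterministic, take $X'=X$.

Apply Proposition 5(a) at level $h_2$ to $\sqrt{n/|V|}\,X'[V]$, whose parameter $\Lambda$ is at most $2\lambda_0+o(1)$. Passing from $X'$ to $X$ changes every stability vector by $o(n)$ in $\ell_1$, whp. So whp at least $e^{n(w(h)-3\varepsilon/4)}$ bisections of $V$ have at most $\nu n$ $h_1$-unstable vertices in $X[V]$.

**A norm bound.** Whp,
$$|z^{\mathsf T}Xz'|\le4\|z\|_2\|z'\|_2+\nu n\qquad\text{for all }z,z'\in\{0,\pm1\}^n. \tag{10}$$
To see this, truncate the entries at $\lambda_0$ and recenter them. Whp this changes them by $o(n)$ in total. The truncated form is a sum of independent centered terms bounded by $4\lambda_0$, with total variance at most $2\|z\|_2^2\|z'\|_2^2/n$. By Bernstein's inequality, its absolute value exceeds $\sqrt{12}\|z\|_2\|z'\|_2+8\lambda_0n$ with probability at most $2e^{-3n}$. A union bound over $9^n$ pairs proves (10).

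Also, whp only $o(n)$ entries exceed $1$ in absolute value.

**Cleaning.** We now work inside $X[V]$. For each bisection $\sigma$ found above, let $\sigma'$ maximize
$$\tfrac12\sigma'^{\mathsf T}X\sigma'-10\,d_{\rm Ham}(\sigma,\sigma')$$
over the bisections of $V$. Let $J$ be the set where $\sigma$ and $\sigma'$ differ, and let $z=\sigma\mathbf 1_J$. Compare $\sigma'$ with $\sigma$ and use (10). Since at most $\nu n$ stabilities of $\sigma$ are negative,
$$5|J|\le z^{\mathsf T}Xz-\sum_{i\in J}s_i^V(\sigma)\le4|J|+4\sqrt\nu\,n+2\nu n .$$
Thus $|J|\le6\sqrt\nu\,n$, and (10) gives $\|Xz\|_1\le11\nu^{1/4}n$.

For $i\notin J$ we have $s_i^V(\sigma')=s_i^V(\sigma)-2\sigma_i(Xz)_i$. Hence, for small $\nu$, both $J$ and the set $B$ of $h$-unstable vertices of $\sigma'$ have size at most $\delta n$.

By (10), $\sum_j|s_j^V(\sigma')|\le5n$. So for every $i$ there is a vertex $j$ of opposite spin with $s_j^V(\sigma')\le20$ and $|X_{ij}|\le1$. Flipping both spins preserves the bisection property. By maximality,
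$$-2s_i^V(\sigma')-2s_j^V(\sigma')-4X_{ij}\le20 .$$
Therefore $s_i^V(\sigma')\ge-32$.

For small $\delta$, the triple $(J,B,\sigma'|_B)$ takes at most $e^{\varepsilon n/4}$ values. Moreover, $(\sigma',J)$ determines $\sigma$. Let $S$ consist of the $\sigma'$ arising from the most frequent triple. ∎

## 5. Making one new vertex stable

**Lemma 7.** For every $\alpha>0$ there are $C,c>0$ such that the following holds for large $n$. Let $S\subset\{\pm1\}^N$, where $N\le n$ and $|S|\ge e^{\alpha n}$. Let $R_1,\dots,R_N$ be independent and centered, with $|R_j|\le\lambda$ and $\mathbb ER_j^2\le2/n$. Let $M\ge1$ and $CM\le\theta\le n^{1/4}$. Assume that, for independent copies $R_j'$,
$$\mathbb E\big[(R_j-R_j')^2;\ |R_j|,|R_j'|\le1/\theta\big]\ge1/n\qquad\text{for all }j. \tag{11}$$
Then, with probability at least $1-3\exp(-c\min(\theta^2,\theta/\lambda))$, at least $e^{-27\theta^2}|S|$ members of $S$ satisfy $R\cdot\sigma\ge M$.

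*Proof.* Put $Z_t=|S|^{-1}\sum_{\sigma\in S}e^{tR\cdot\sigma}$. For $0\le t\le\theta$, consider the probability measure on $S$ proportional to $e^{tR\cdot\sigma}$. Let $\mu_j$ be the mean of $\sigma_j$ under it.

Every atom has mass at most $e^{2t\|R\|_1-\alpha n}$, and $\mathbb E\|R\|_1\le\sqrt{2n}$. So the expected entropy of this measure is at least $\alpha n/2$. Entropy is subadditive, and $\mathcal H(\frac{1+\mu}2)\le\sqrt{1-\mu^2}$. By Cauchy–Schwarz,
$$\mathbb E\sum_j(1-\mu_j^2)\ge\alpha^2n/4 .$$

As a function of $R_j$, the mean $\mu_j$ has the form $\tanh(tR_j+b)$ with $b\in[-\infty,\infty]$. It is nondecreasing, with derivative $t(1-\mu_j^2)$. On $|R_j|\le1/\theta$, the quantity $1-\mu_j^2$ varies by a factor of at most $e^4$. Also $\mathbb P(|R_j|>1/\theta)\le2\theta^2/n$. So (11) gives
$$\mathbb ER_j\mu_j=\tfrac12\mathbb E(R_j-R_j')\big(\mu_j(R_j)-\mu_j(R_j')\big)\ge\frac t{2e^4n}\Big(\mathbb E(1-\mu_j^2)-\frac{2\theta^2}n\Big).$$
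The sum of the left sides over $j$ is $\frac d{dt}\mathbb E\log Z_t$. Integrating gives $\mathbb E\log Z_\theta\ge2c_1\theta^2$, with $c_1=c_1(\alpha)>0$.

The function $\log Z_\theta$ is $\theta$-Lipschitz in each $R_j$. Its Doob martingale has increments at most $2\theta\lambda$ and total conditional variance at most $2\theta^2$. By Freedman's inequality, $Z_\theta\ge e^{c_1\theta^2}$ except with probability $\exp(-c\min(\theta^2,\theta/\lambda))$.

Next write $R=R^0+R^1$, where $R_j^0=R_j\mathbf 1\{|R_j|\le1/\theta\}$. Then $|\mathbb ER_j^0|\le\mathbb E|R_j^1|\le2\theta/n$. Since $e^y\le1+y+2y^2$ for $|y|\le2$, we have $\mathbb Ee^{2\theta R^0\cdot\sigma}\le e^{20\theta^2}$.

By Markov's inequality, the average of $e^{2\theta R^0\cdot\sigma}$ over $S$ is at most $e^{21\theta^2}$, except with probability $e^{-\theta^2}$. By Bernstein's inequality, $\|R^1\|_1\le3\theta$ except with probability $\exp(-c\min(\theta^2,\theta/\lambda))$. Together these give $Z_{2\theta}\le e^{27\theta^2}$.

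Let $q$ be the fraction of $S$ with $R\cdot\sigma\ge M$. Outside the three exceptional events, Cauchy–Schwarz gives
$$e^{c_1\theta^2}\le Z_\theta\le e^{\theta M}+\sqrt{q\,e^{27\theta^2}} .$$
For large $C$ this forces $q\ge e^{-27\theta^2}$. ∎

## 6. The absorption procedure

Fix $h\in[0,h^\star)$ and $0<\varepsilon<w(h)/4$. Choose $\kappa\in(0,h^\star-h)$ with $w(h+\kappa)\ge w(h)-\varepsilon$. Note that $h+\kappa<1$.

In each proof we will choose a set $V$ as in Lemma 6 and split its complement into pairs $(a_t,b_t)$, $1\le t\le k$. Lemma 6 at level $h+\kappa$ gives a set $B$ and a family $S_0$ with
$$|S_0|\ge e^{n(w(h)-2\varepsilon)}.$$
We choose these as functions of $V$ and $X[V]$. We then condition on $X[V]$ and on any indicators used to define $V$. The remaining entries stay independent. For $j\in B$, let $\sigma_j$ denote the common spin.

Put $V_t=V\cup\{a_l,b_l:l\le t\}$. Step $t$ has four parts.

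1. Reveal the remaining entries of $X[V_t]$. Put $Y_{tj}=X_{a_tj}-X_{b_tj}$ for $j\in V_{t-1}$, and $Y_{tj}=0$ otherwise.
2. Choose a sign $\tau_t$ *online*, meaning that it uses only the information revealed so far and independent randomness. Give $a_t$ the spin $\tau_t$ and $b_t$ the spin $-\tau_t$.
3. For $i=a_t$ and then $i=b_t$, *thin* the family by keeping only the members with $\sigma_i\sum_{j\in V_{t-1}}X_{ij}\sigma_j\ge2$.
4. Extend the surviving members by the two new spins. This gives $S_t$.

The *cost* of a thinning is the decrease in the logarithm of the size of the family. If the cost exceeds a prescribed cap, we skip the thinning and call $i$ *lost*.

We also skip the thinning, at cost zero, if the family has fewer than $e^{\varepsilon n}$ members. This never happens when the total cost paid is at most $\varepsilon n$. In that case $S_k$ consists of at least $e^{n(w(h)-3\varepsilon)}$ bisections of $[n]$.

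The sign $\tau_t$ depends on the two new rows. However, for each *fixed* sign, the row used in a thinning is independent of the family being thinned, given the past. So Lemma 7, with $\alpha=\varepsilon$, can be applied to each of the four possible thinnings. Let $\ell_t$ be the largest of their costs.

Put $y_j=\sum_t\tau_tY_{tj}$. In both applications $|X_{a_tb_t}|\le1$. So if the total cost paid is at most $\varepsilon n$, every $\sigma\in S_k$ satisfies
$$\begin{aligned}
s_j(\sigma)&\ge h+\kappa-|y_j|&&\text{if $j\notin B$ and $j$ is not lost},\\
s_j(\sigma)&\ge-32+\sigma_jy_j&&\text{if }j\in B.
\end{aligned}\tag{12}$$
It remains to bound the costs and to choose the signs.

## 7. Bounded entries

**Lemma 8.** For every $D\ge1$ there is $\eta_1>0$ such that, for every $v\ge1$, the following holds when $\delta$ and $\lambda=\lambda_n$ are small enough in terms of $D$ and $v$.

Let $k\le\eta_1n$. Let $Y_{tj}$, for $t\le k$ and $j\le n$, be independent and symmetric, with $|Y_{tj}|\le\lambda$ and $\mathbb EY_{tj}^2\le D/n$. Let $v_1,\dots,v_n\in[-v,v]$, with at most $\delta n$ of them nonzero. Then signs can be chosen online so that whp
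$$\Big|\sum_t\big(\tau_tY_{tj}-v_jY_{tj}^2\big)\Big|<1$$
for all but at most $4n\exp(-10^{-6}/\lambda^2)$ indices $j$.

*Proof.* Constants $C$ in this proof depend only on $D$. Assume $2000v\lambda\le1$ and $v\delta\le1$.

**The potential.** Let $z_j$ be the current partial sum, and put
$$g(z)=(1-z^2)^{-2},\qquad g_j=g(z_j),\qquad g_{\max}=\min\big(10^{-6}\lambda^{-2},\tfrac34\log n\big).$$
Once $g_j>g_{\max}$, we *abandon* $j$ and stop updating $z_j$. The other indices are *live*.

For $p\in\{1,3/2\}$ let $\varphi_p=e^{pg}$ and $\Psi_p=\sum_j\varphi_p(z_j)$. We have
$$g'=4zg^{3/2},\qquad 0\le g''\le28g^2,\qquad 0\le\varphi_p''\le78g^3\varphi_p .$$
Initially $\Psi_1=en$. We stop, and fail, if $\Psi_1>4n$.

Consider one step, and drop the index $t$. A live coordinate moves by $\Delta_j=\tau Y_j-v_jY_j^2$, and $|\Delta_j|\le2|Y_j|$. Since $1-z_j^2\ge1000\lambda$, the whole segment from $z_j$ to $z_j+\Delta_j$ lies in $(-1,1)$. On that segment,
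$$g\le1.02\,g_j. \tag{13}$$

**The rule.** Call a live index *high* if $g_j\ge g_0$, where $g_0\ge4$ is a constant. For high $j$ put $b_j=1000(g_j^{3/2}+|v_j|)$. Before stopping,
$$\sum_{j\text{ high}}b_j^2\,\mathbb EY_j^2\le2\cdot10^6D\big(4g_0^3e^{-g_0}+v^2\delta\big)\le\tfrac12, \tag{14}$$
provided $g_0=g_0(D)$ is large and $\delta$ is small.

Call a high index *urgent* if $b_j|Y_j|>1$. If there are urgent indices, select one with the largest $g_j$, breaking ties by index, and set $\tau=-\operatorname{sgn}(z_jY_j)$. Otherwise choose $\tau$ at random with
$$\mathbb E[\tau\mid Y]=-\sin\Big(\sum_{j\text{ high}}\operatorname{sgn}(z_j)b_jY_j\Big).$$

**Expected change.** We claim that, given the past and before stopping,
$$\mathbb E\,\Delta\Psi_p\le C_1=C_1(D)\qquad(p=1,\,3/2). \tag{15}$$
There are three contributions.

*(i) Live indices that are not high.* Here $\tau$ is independent of $Y_j$. By (13), the relevant derivatives of $\varphi_p$ are bounded by $C$. The expected change of $\varphi_p(z_j)$ is at most $C(1+|v_j|)/n$. These bounds sum to at most $2C$.

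*(ii) A high index $j$, on the event $E_j$ that it is not urgent.* Here $|\Delta_j|\le0.002g_j^{-3/2}$. By (13), along the step we have $g\le g_j+0.01$ and $\varphi_p''\le100g_j^3\varphi_p(z_j)$. Also $z_j^2\ge1/2$, so $|\varphi_p'(z_j)|\ge2g_j^{3/2}\varphi_p(z_j)$. By Taylor's theorem, the change of $\varphi_p(z_j)$ is at most
$$|\varphi_p'(z_j)|\Big(\operatorname{sgn}(z_j)\tau Y_j+\big(|v_j|+100g_j^{3/2}\big)Y_j^2\Big). \tag{16}$$

If $E_j$ holds and another index is urgent, then $\tau$ does not depend on $Y_j$. This case contributes zero to the mean of the linear term. By independence and symmetry,
$$\mathbb E\big[\operatorname{sgn}(z_j)\tau Y_j;E_j\big]=-\mathbb E\big[Y_j\sin(b_jY_j);E_j\big]\prod_{l\ne j,\ l\text{ high}}\mathbb E\big[\cos(b_lY_l);E_l\big].$$
Each factor of the product lies in $[1-b_l^2\mathbb EY_l^2,\,1]$. So the product is at least $1/2$, by (14). Since $y\sin y\ge y^2/2$ on $[-1,1]$, the right side is at most $-\frac14b_j\mathbb E[Y_j^2;E_j]$. Hence (16) has nonpositive expectation on $E_j$.

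*(iii) Urgent indices.* If $j$ is urgent, then $1000g_j^{3/2}|Y_j|>1/2$. This has probability at most $Cg_j^3/n$.

If $j$ is selected, then $|z_j|$ decreases. Otherwise some other index $l$ with $g_l\ge g_j$ is urgent. That event is independent of $Y_j$, and its probability is at most
$$\frac Cn\sum_{l:\,g_l\ge g_j}g_l^3\le\frac Cn\,g_j^3e^{-g_j}\Psi_1\le4Cg_j^3e^{-g_j}.$$
By (13), the new value of $\varphi_p$ is at most $e^{1.53g_j}$. The total contribution is at most
$$\frac Cn\sum_jg_j^6e^{0.53g_j}\le C'\Psi_1/n\le4C'.$$
This proves (15).

**We do not fail.** Take $\eta_1=1/C_1$. The predictable part of $\Psi_1$ then grows by at most $n$ in total. By (13) and Taylor's theorem,
$$|\Delta\Psi_1|\le\Big|\sum_{j\text{ live}}\varphi_1'(z_j)Y_j\Big|+Cv\sum_{j\text{ live}}e^{1.1g_j}Y_j^2 .$$
We have $|\varphi_1'(z_j)|\le Ce^{1.1g_j}$ and
$$\sum_{j\text{ live}}e^{2.2g_j}\le4ne^{1.2g_{\max}}\le4n^{1.9}.$$
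So $\mathbb E(\Delta\Psi_1)^2=O(n^{0.9})$, and the martingale part of the stopped process has variance $O(n^{1.9})$. Failure requires that part to exceed $(3-e)n$. By Doob's inequality, this has probability $O(n^{-0.1})$.

**Abandoned indices.** If we do not fail, there are at most $4ne^{-g_{\max}}$ abandoned indices. This suffices when $g_{\max}=10^{-6}\lambda^{-2}$.

Otherwise $g_{\max}=\frac34\log n$. By (15) with $p=3/2$, the expected number of abandoned indices is at most $Cne^{-3g_{\max}/2}=Cn^{-1/8}$. So whp there are none. ∎

**Proof of Theorem 2.** We may increase $\lambda$ to $\max(\lambda,1/\log n)$, because $ne^{-c\log^2n}<1$ for large $n$. Run the procedure of Section 6 with $k=\lfloor\eta n\rfloor$ deterministic pairs and cap $27/\lambda^2$.

Lemma 7 with $M=2$ gives
$$\mathbb P(\ell_t>27\theta^2\mid\text{past})\le12e^{-c\theta^2}\qquad(2C\le\theta\le1/\lambda).$$
So the cost paid in a step has conditional mean at most a constant $C(\varepsilon)$. It is also at most $54\log^2n$. By Azuma's inequality, whp the total cost paid is at most $\varepsilon n$, provided $\eta$ is small.

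Fix such an $\eta$, also requiring $\eta\le\eta_0/2$ and $\eta\le\eta_1$ for $D=2/\kappa^2$. Put $v=34/\eta$. Then choose $\delta$, and finally $\lambda_0$, small enough for Lemmas 6 and 8.

Apply Lemma 8 to the variables $Y_{tj}/\kappa$, with $v_j=\kappa v\sigma_j$ on $B$ and $v_j=0$ elsewhere. Whp, apart from $4ne^{-c/\lambda^2}$ indices,
$$|y_j|<\kappa\quad(j\notin B),\qquad \sigma_jy_j>\frac{34}\eta\sum_tY_{tj}^2-\kappa\quad(j\in B).$$
By (12), each of these vertices is $h$-stable in every member of $S_k$, with two possible kinds of exception:

- The vertex is lost. Each step loses a vertex with conditional probability at most $12e^{-c/\lambda^2}$.
- The vertex $j$ lies in $B$ and $\sum_tY_{tj}^2<\eta$. This sum has mean $2k/n$ and terms at most $4\lambda^2$. By Chernoff's bound, the event has probability at most $e^{-c\eta/\lambda^2}$, independently over $j\in B$.

For $q\le1/4$, Chebyshev's inequality gives $\mathbb P(\mathrm{Bin}(n,q)>n\sqrt q)\le4/n$. Apply this to both counts, by stochastic domination. After decreasing $c$ and $\lambda_0$, whp there are at most $ne^{-c/\lambda^2}$ exceptions in total. Replacing $\varepsilon$ by $\varepsilon/3$ finishes the proof. ∎

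**Proof of Corollary 3.** Let $A$ be the adjacency matrix and put $X_{ij}=\pm(A_{ij}-p)/\sqrt d$ for $i\ne j$. Then $|X_{ij}|\le d^{-1/2}$. For a bisection, $\pm\sigma_i\sum_jA_{ij}\sigma_j$ differs from $\sqrt d\,s_i(\sigma)$ by at most $2$. Apply Theorem 2 at a level in $(h,h^\star)$. When $d\ge C\log n$, we have $ne^{-cd}<1$. ∎

## 8. Finite variance

We now prove Theorem 1. To cope with large entries, we add the reservoir in rounds and use the vertices with the smallest entries last.

Let $\delta_1>0$ be a small constant, and put
$$\delta_{r+1}=\delta_r^{5/4},\qquad\lambda_r=\big(\log(1/\delta_r)\big)^{-1/3},\qquad k_r=\lceil\delta_r^{1/4}n\rceil .$$
We use rounds $1\le r\le\bar r$, where $\bar r=O(\log\log n)$ is the last index with $\delta_{\bar r}\ge n^{-2}$. The constants $c,C$ below may depend on $\varepsilon$, $\kappa$ and the sequence of entry laws. They do not depend on $\delta_1$, $r$ or $n$.

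### 8.1. The reservoir

Fix disjoint sets $U_r\subset[n]$ of sizes $\lceil\delta_r^{1/8}n\rceil$. For small $\delta_1$, their union has size at most $\eta_0n$. Put $\lambda(i)=\lambda_r$ on $U_r$ and $\lambda(i)=1$ elsewhere. Let
$$\lambda_{ij}=\min(\lambda(i),\lambda(j)),\qquad I_{ij}=\mathbf 1\{|X_{ij}|>\lambda_{ij}\}.$$
For $i\in U_r$ we have
$$\frac1n\sum_j\lambda_{ij}^{-2}\le2\lambda_r^{-2},\qquad \mathbb P(I_{ij}=1)\le\frac1{n\lambda_{ij}^2}\le\frac{\log n}n. \tag{17}$$

Call $i$ *clean* if $I_{ij}=0$ for all $j$. By (17), a vertex of $U_r$ is clean with probability at least $\exp(-4\lambda_r^{-2})\ge\delta_r^{1/16}$. So the expected number of clean vertices in $U_r$ is at least $\delta_r^{3/16}n\ge n^{5/8}$.

Two vertices share only one indicator. Hence the variance of this number, divided by its squared mean, is at most $n^{-5/8}+2(\log n)/n$. So whp every $U_r$ contains $2k_r$ clean vertices. Pair up the first $2k_r$ of them for round $r$. Let $V$ be the set of unpaired vertices, with $V=[n]$ if this construction fails.

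To check the hypotheses of Lemma 6, put $L_n(t)=n\mathbb E[X_{12}^2;|X_{12}|>t]$. Then $L_n(t)\le1$, and $L_n(t)\to0$ for each fixed $t>0$. By dominated convergence,
$$\sum_{i<j}\mathbb E|X_{ij}|I_{ij}\le\sum_i\frac{L_n(\lambda(i))}{\lambda(i)}\le nL_n(1)+2n\sum_r\delta_r^{1/8}\frac{L_n(\lambda_r)}{\lambda_r}=o(n).$$
So Lemma 6 applies. We take $\delta=\delta_1/34^2$ and run the procedure of Section 6 with cap $27\log^4n$.

Given the indicators, an entry $X_{ij}$ in a reservoir row has the law of $X_{12}$ conditioned on $|X_{12}|\le\lambda_{ij}$. The two vertices of a pair have the same thresholds, so the $Y_{tj}$ are independent and symmetric. For a step $t$ in round $r$ and $j\in V_{t-1}$,
$$|Y_{tj}|\le2\lambda_r,\qquad\mathbb EY_{tj}^2\le3/n,\qquad\mathbb E|Y_{tj}|\ge c/\sqrt n. \tag{18}$$
The last bound follows from uniform integrability, since $\sqrt n\,\lambda_{ij}\to\infty$ uniformly.

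### 8.2. The costs

The conditional mean of $X_{ij}$ has absolute value at most $2/(n\lambda_{ij})$. By (17), these bounds sum to at most $3/\lambda_r$ along a row used in round $r$.

The centered entries are bounded by $2$. By uniform integrability, they satisfy (11) for $\theta\le\log^2n$. Lemma 7 with $M=2+3/\lambda_r$ therefore gives
$$\mathbb P(\ell_t>27\theta^2\mid\text{past})\le12e^{-c\theta}\qquad(C/\lambda_r\le\theta\le\log^2n).$$
So whp no vertex is lost. The cost paid in a step of round $r$ has conditional mean at most $C\lambda_r^{-2}$. By Azuma's inequality, whp the total cost paid is at most
$$Cn\sum_r\delta_r^{1/4}\lambda_r^{-2}+o(n)\le\varepsilon n,$$
provided $\delta_1$ is small.

### 8.3. The signs

Start with $z_j=-34\sigma_j$ for $j\in B$ and $z_j=0$ elsewhere. At step $t$, add $\tau_tY_t$ to $z$.

**Lemma 9.** The signs can be chosen online so that the final vector satisfies $\|z\|_\infty\le\kappa$ with probability at least $1-C\delta_1^{1/12}$.

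*Proof.* Put $\kappa_r=\kappa/2+32\sum_{l<r}\lambda_l$. The $\lambda_l$ decrease geometrically, so $\kappa_r\le\kappa$ for small $\delta_1$. At the start of round $r$, define
$$A_r=\{j:|z_j|>\kappa_r\},\qquad Q_r=\sum_{j\in A_r}z_j^2 .$$
Define $A_{\bar r+1}$ and $Q_{\bar r+1}$ in the same way at the end of the last round. Every vertex of $A_r$ is already present at the start of round $r$. Throughout that round, use
$$\tau_t=-\operatorname{sgn}\sum_{j\in A_r}z_jY_{tj},$$
where $z$ is the current vector and $\operatorname{sgn}0=1$.

We have $Q_1\le\delta_1n$. We will show that, given $Q_r\le\delta_rn$, the bound $Q_{r+1}\le\delta_{r+1}n$ fails with probability at most $C\delta_r^{1/12}$. Summing over $r$ then proves the lemma, because $Q_{\bar r+1}<1/n$ forces $A_{\bar r+1}=\varnothing$.

**Coordinates in $A_r$.** Let $q$ be the current value of $\sum_{j\in A_r}z_j^2$. By Khintchine's inequality, Jensen's inequality and (18),
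$$\mathbb E\Big|\sum_{j\in A_r}z_jY_{tj}\Big|\ge\frac1{\sqrt2}\Big(\sum_{j\in A_r}z_j^2\big(\mathbb E|Y_{tj}|\big)^2\Big)^{1/2}\ge c\sqrt{q/n}.$$
Also $|A_r|\le4\delta_rn/\kappa^2$. So, given the past,
$$\mathbb E\,\Delta q\le-c\sqrt{q/n}+C\delta_r .$$

By the maximal inequality for nonnegative supermartingales, $q$ exceeds $\delta_r^{2/3}n$ during the round with probability at most $C\delta_r^{1/3}$. Until that happens,
$$\mathbb E\,\Delta q\le-\frac{c\,q}{\delta_r^{1/3}n}+C\delta_r .$$
Iterate this over the $k_r$ steps. The expectation of the final value of $q$, restricted to the event that this level is never exceeded, is at most
$$\delta_rn\exp\big(-c\delta_r^{-1/12}\big)+C\delta_r^{4/3}n\le C'\delta_r^{4/3}n .$$

**Coordinates outside $A_r$.** For $j\notin A_r$, the signs in this round are independent of the variables $Y_{tj}$ in this round. So the total change $W_j$ of $z_j$ is distributed as a sum of independent symmetric terms. These terms are bounded by $2\lambda_r$ and have total variance at most $6\delta_r^{1/4}$.

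Define $\theta$ by $e^{2\theta\lambda_r}=\delta_r^{-1/8}$. Then
$$\mathbb Ee^{\pm\theta W_j}\le\exp\Big(\frac{6\delta_r^{1/4}}{4\lambda_r^2}e^{2\theta\lambda_r}\Big)\le2,$$
and hence $\mathbb P(|W_j|>b)\le4\delta_r^{\,b/(16\lambda_r)}$ for all $b>0$.

The index $j$ can enter $A_{r+1}$ only if $|W_j|>32\lambda_r$. Its expected contribution to $Q_{r+1}$ is thus at most
$$\mathbb E\big[(1+|W_j|)^2;\ |W_j|>32\lambda_r\big]\le C\delta_r^2 .$$

Combining the two estimates, Markov's inequality gives
$$\mathbb P\big(Q_{r+1}>\delta_r^{5/4}n\big)\le C\delta_r^{1/3}+C\delta_r^{4/3-5/4}\le C'\delta_r^{1/12}.\qquad∎$$

**Proof of Theorem 1.** On the event of Lemma 9, we have $|y_j|\le\kappa$ outside $B$ and $\sigma_jy_j\ge33$ on $B$. Combine this with Section 8.2 and (12). With probability at least $1-C\delta_1^{1/12}-o(1)$, there are at least $e^{n(w(h)-3\varepsilon)}$ $h$-stable bisections.

This last event does not involve $\delta_1$, which may be arbitrarily small. So it holds whp. Since $\varepsilon$ is arbitrary, this is the required lower bound on both counts.

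Uniform integrability implies $\Lambda_n\to0$. Proposition 5(b) therefore gives the matching upper bound for all configurations. It also shows that whp no $h$-stable configuration exists when $h>h^\star$, because then $w(h)<0$. ∎

## References

- [ACKK] M. Anastos, O. Cooley, M. Kang, M. Kwan, *Partitioning problems via random processes*, arXiv:2307.06453.
- [ADLO] L. Addario-Berry, L. Devroye, G. Lugosi, R. I. Oliveira, *Local optima of the Sherrington–Kirkpatrick Hamiltonian*, J. Math. Phys. 60 (2019).
- [AT] D. J. Altschuler, K. Tikhomirov, *The threshold for online balancing of i.i.d. binary vectors*, arXiv:2609.14975.
- [BAKZ] F. Behrens, G. Arpino, Y. Kivva, L. Zdeborová, *(Dis)assortative partitions on random regular graphs*, J. Phys. A 55 (2022).
- [BM] A. J. Bray, M. A. Moore, *Metastable states in spin glasses*, J. Phys. C 13 (1980).
- [BS] N. Bansal, J. H. Spencer, *On-line balancing of random inputs*, Random Structures Algorithms 57 (2020).
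- [DGZ] Y. Dandi, D. Gamarnik, L. Zdeborová, *Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality*, arXiv:2305.03591.
- [FKNSS] A. Ferber, M. Kwan, B. Narayanan, A. Sah, M. Sawhney, *Friendly bisections of random graphs*, arXiv:2105.13337.
- [GL] D. Gamarnik, Q. Li, *On the max-cut of sparse random graphs*, Random Structures Algorithms 52 (2018).
- [KR] J. H. Kim, J. R. Roche, *Covering cubes by random half cubes, with applications to binary neural networks*, J. Comput. System Sci. 56 (1998).
- [MSS] D. Minzer, A. Sah, M. Sawhney, *On perfectly friendly bisections of random graphs*, arXiv:2305.03543.
- [MW] B. McKenna, Q. Wu, *A simple approach to the complexity of mean field Ising spin glasses*, arXiv:2611.08374.
- [NS] S. Nakajima, N. Sun, *Sharp threshold sequence and universality for Ising perceptron models*, SODA 2023.
- [S] M. R. Sampford, *Some inequalities on Mill's ratio and related functions*, Ann. Math. Statist. 24 (1953).
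- [T] M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. II, Springer, 2011.
- [TE] F. Tanaka, S. F. Edwards, *Analytic theory of the ground state properties of a spin glass. I*, J. Phys. F 10 (1980).
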